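\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\mc}{\mathcal}

\begin{document}
\title[Fractional parts of polynomials over the primes]
{A short proof of Baker's theorem on fractional parts of polynomials
over the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baker's theorem on the inequality
$\|f(p)\|<p^{-\nu}$, where $p$ is prime and $f$ is a polynomial of degree
$k\ge2$ with irrational leading coefficient. One gap argument gives the
Type I estimate in every degree, and the sieve is reduced to two explicit
weights whose means are bounded by hand. For $k\ge4$, Baker's constant
$0.4079$ is replaced by $9/22=0.40909\ldots$.
\end{abstract}

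\maketitle

\section{Introduction}\label{sec1}

Fix a real polynomial $f$ of degree $k\ge2$ whose leading coefficient
$\alpha$ is irrational. We ask for which $\nu$ there are infinitely many
primes $p$ with
\begin{equation}\label{main}
\|f(p)\|<p^{-\nu},
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. Put
\[
J=\begin{cases}
\min\{2^{k-1},\,k(k-1)\}&\text{if $f$ has the form $\alpha x^k+\alpha_0$},\\
\min\{2^{k-1},\,2k(k-1)\}&\text{otherwise}.
\end{cases}
\]

\begin{thm}\label{thm1}
Infinitely many primes satisfy \eqref{main} whenever $\nu<\rho$, where
\[
\rho=\frac2{13}\quad(k=2),\qquad \rho=\frac1{10}\quad(k=3),\qquad
\rho=\frac9{22J}\quad(k\ge4).
\]
\end{thm}

With $0.4079$ in place of the slightly larger $9/22$, this is the main
theorem of Baker \cite{bak}. It followed work of Harman \cite{har1,har2} on
general polynomials, and of Baker and Harman \cite{bh}, Harman \cite{har3}
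and Wong \cite{wong} on monomials. Baker \cite{bak2} later reached $37/210$
for $k=2$ by a longer argument. Hu \cite{hu} recently sharpened the inverse
theorem for Weyl sums and inserted it into the proof in \cite{bak}, so that
the first value of $J$ serves for every $f$. We do not use Hu's result, but
substituting \cite[Corollary 1.4]{hu} for Lemma \ref{weyl} below improves
Theorem \ref{thm1} in the same way.

Our purpose is to simplify the proof. As in \cite{bak}, we estimate Type I
and Type II sums and then sieve. In \cite{bak} the Type I estimate needs an
asymptotic formula for Weyl sums, bounds for complete exponential sums, a
count of denominators by their square-full parts, and three bounds for small
values of a monomial, taken from Baker and Harman and from Hooley. The cases
$k=2$, $k=3$ and $k\ge4$ are finished separately. The sieve needs a numerical
integration and, for $k=2$, the calculations of \cite[Section 5.3]{har4}.
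None of these steps appears here. Apart from textbook facts, we quote only
the inverse theorem for a single Weyl sum over the integers, which is also
quoted at the outset in \cite{bak}, and Buchstab's asymptotic formula.

Two changes make this possible. The first is Lemma \ref{gap}, which counts the
integers $y$ for which $\|r\alpha y^k\|$ is small for some small $r$. We
subtract neighbouring solutions with the same $r$, a familiar device, and then
apply the divisor bound to all $r$ at once. For $k=3$ this gives a shorter
Type I range than that of \cite{bak}. The second change compensates for the
loss. For $k\le3$ we sieve with the weight $2-\tau(n)/2$ on integers without
small prime factors, and its symmetry lowers the range required. For $k\ge4$
we add one positive term to Baker's decomposition, which leaves enough room to
avoid numerical integration.

Several ideas are borrowed. The Type II argument for $k\ge3$ is Baker's
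\cite[Lemma 9]{bak}. Its extension to $k=2$ through the equation
$\ell_1y_1^2-\ell_2y_2^2=t$ follows \cite[Section 3]{bak2}, with a classical
pointwise bound replacing the estimates used there. The comparison of rational
approximations in Lemma \ref{type1} goes back to Birch and Davenport
\cite{bd}, and is also used in \cite{bak2}. The splitting of the M\"obius
function in Lemma \ref{rough} is Vinogradov's device, which underlies Harman's
sieve \cite[Chapter 3]{har4}. Ford and Maynard \cite{fm} give a general theory
of non-iterative sieves of the kind used in Section \ref{sec5}.

It remains to fix the parameters and notation. Let
\[
(\theta,\gamma)=(\rho/2,\,1/5)\quad(k\le3),\qquad
(\theta,\gamma)=(\rho,\,2/11)\quad(k\ge4),
\]
and let $\lambda=\max(\gamma,2\rho)$. Thus $\lambda$ is $4/13$, $1/5$, $2/11$
for $k=2$, $k=3$, $k\ge4$ respectively. We have
\begin{equation}\label{par}
J\rho+\theta\le\tfrac12,\qquad
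(3k-1)\rho+(2k-2)\theta\le1,\qquad
2J\rho+\lambda\le1.
\end{equation}
For $k=2,3$ this is a direct substitution. For $k\ge4$ it follows from
$J\ge8$ and $(5k-3)/J\le17/8$.

Let $\e>0$ be small in terms of $k$, and put $\eta=\e^2$. Let $q$ be a large
denominator of a convergent to $\alpha$, and set
\[
N=q^{2/k},\qquad L=N^{\rho-\e},\qquad \delta=N^{-\rho+2\e}.
\]
Since $q$ can be arbitrarily large and $\e$ arbitrarily small, Theorem
\ref{thm1} will follow from
\begin{equation}\label{goal}
\#\{p\le N:\|f(p)\|<\delta\}\gg\delta N/\log N.
\end{equation}
Implied constants may depend on $k$ and $\e$. The notation $U\preceq V$ means
$U\ll N^{c\eta}V$, with $c$ depending on $k$ alone. Hence $\log N\preceq1$,
the divisor function satisfies $\tau(n)\preceq1$ for $n\le N^{2k}$, and
$1\preceq N^{-\e}$ is a contradiction. Summation variables are positive
integers unless stated otherwise. So is $Y$, and $y\sim Y$ stands for
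$Y\le y<2Y$. As usual $e(t)=e^{2\pi it}$.

\section{Small values of a monomial modulo one}\label{sec2}

We begin with a standard estimate.

\begin{lem}\label{bohr}
For $M,\Delta>0$, the number of $m\le M$ with $\|m\alpha\|\le\Delta$ is
\[
\ll M\Delta+M/q+q\Delta.
\]
\end{lem}

\begin{proof}
As $\alpha$ is within $q^{-2}$ of a reduced fraction with denominator $q$,
we have $\|m\alpha\|\ge1/(2q)$ for $1\le m\le q/2$. An interval of length
$q/2$ therefore contains $O(q\Delta+1)$ solutions, and the total is
$\ll(M/q+1)(q\Delta+1)$. If there is any solution, then $M>q/2$ or
$\Delta\ge1/(2q)$, so the term $1$ in the expanded product may be dropped.
\end{proof}

\begin{lem}\label{gap}
Let $1\le R,Y\le N$ and $\Delta>0$. Let $\mc Y$ be a set of $B\ge1$ integers
$y\sim Y$, for each of which there is a positive integer $r(y)\le R$ with
$\|r(y)\alpha y^k\|\le\Delta$. Then
\[
B\preceq M\Delta+M/q+q\Delta,\qquad\text{where }M=R^2Y^k/B.
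\]
\end{lem}

\begin{proof}
For $y\in\mc Y$, let $y'$ be the largest element of $\mc Y$ below $y$ with
$r(y')=r(y)$, and let $y'=0$ if there is none. The gaps $y-y'$ belonging to
one value of $r$ have sum less than $2Y$. So all the gaps have sum less than
$2RY$, and at least $B/2$ of them are at most $4RY/B$. For each such gap the
integer
\[
m=r(y)(y^k-y'^k)
\]
satisfies $1\le m\ll M$ and $\|m\alpha\|\le2\Delta$.

Both $r(y)$ and $d=y-y'$ divide $m$. Together with $m$ they determine $y$,
because $y^k-(y-d)^k$ is strictly increasing for $y\ge d$. Thus each $m$
arises at most $\tau(m)^2\preceq1$ times, and Lemma \ref{bohr} gives the
result.
\end{proof}

\section{Type I sums}\label{sec3}

The following inverse theorem is used in this section and the next.

\begin{lem}\label{weyl}
Let $g$ be a real polynomial of degree $k$ with leading coefficient $\beta$.
If $f$ has the form $\alpha x^k+\alpha_0$, assume that $g$ has the form
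$\beta x^k+\beta_0$. Suppose that $H$ is large in terms of $k,\eta$, and that
\[
\Big|\sum_{x\le H}e(g(x))\Big|\ge A>H^{1-1/J+\eta}.
\]
Then there is a positive integer $s\le(H/A)^kH^\eta$ with
$\|s\beta\|\le A^{-k}H^\eta$.
\end{lem}

\begin{proof}
This is the conclusion about the leading coefficient in
\cite[Theorem 3]{rcb0} when $J=2^{k-1}$, and in \cite[Theorem 4]{rcb3}
otherwise. The latter rests on \cite{bdg}. For general $g$ and all $k\ge2$,
the two are stated together in \cite[Lemma 2.6]{bcs}.
\end{proof}

We shall take $A=X/V$. Suppose that $H\le X\le N$, that
$1\le V\preceq X^{1/J}N^{-\e}$, and that the sum in Lemma \ref{weyl} has
modulus at least $X/V$. Then $H\ge X/V$ is large, and the lemma supplies $s$
with
\begin{equation}\label{inv}
1\le s\preceq V^k,\qquad \|s\beta\|\preceq(V/X)^k.
\end{equation}

Define
\[
S(\ell,y)=\max_{0\le H\le N/y}\Big|\sum_{x\le H}e(\ell f(xy))\Big|.
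\]

\begin{lem}\label{type1}
If $Y\le N^{1/2+\theta}$, then
\[
\sum_{y\sim Y}\sum_{\ell\le L}S(\ell,y)\le N^{1-\eta}.
\]
\end{lem}

\begin{proof}
Put $X=N/Y$. The first inequality in \eqref{par} gives $X^{1/J}\ge N^\rho$.
The second gives
\begin{equation}\label{three}
\frac{L^{3k-1}Y^{k-2}}{X^k}+\frac{L^{2k}Y^{k-2}}q+\frac{qL^{k-1}}{X^kY}
\ll N^{-\e}.
\end{equation}
Indeed, since $q=N^{k/2}$, the three terms are at most $N^{-\e}$ times
\[
N^{(3k-1)\rho+(2k-2)\theta-1},\qquad N^{2k\rho+(k-2)\theta-1},\qquad
N^{(k-1)(\rho+\theta)-1/2}
\]
respectively, and none of these exponents is positive.

Suppose that the double sum exceeds $N^{1-\eta}=XYN^{-\eta}$. The terms
smaller than $XN^{-\eta}/(2L)$ contribute at most half of it. Sort the others
dyadically by size, and then sort the $y$ dyadically by the number of terms of
the chosen size. We obtain $V,h\ge1$ and a set $\mc Y$ of $\kappa Y$ integers
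$y\sim Y$, where $0<\kappa\le1$, such that
\begin{equation}\label{dyadic}
V\preceq L,\qquad V/h\preceq\kappa,
\end{equation}
and each $y\in\mc Y$ has $S(\ell,y)\ge X/V$ for at least $h$ values of $\ell$.

Fix $y\in\mc Y$. For each of these $\ell$, apply \eqref{inv} with
$\beta=\ell\alpha y^k$. This gives a multiple $m=s\ell$ of $\ell$ and an
integer $u$ with
\[
1\le m\preceq LV^k,\qquad |m\alpha y^k-u|\preceq(V/X)^k.
\]
Any two such pairs $(m,u)$, $(m',u')$ satisfy
\[
|um'-u'm|\preceq LV^{2k}X^{-k}\preceq L^{2k+1}X^{-k}\ll N^{-\e},
\]
by \eqref{three} and $2k+1\le3k-1$. Hence all the fractions $u/m$ are equal.
Write their common value as $v/r$ in lowest terms, so that $m=jr$ and $u=jv$
for a positive integer $j$. A given $m$ comes from at most $\tau(m)$ values of
$\ell$. So $j$ takes $\succeq h$ distinct values, and one of them is
$\succeq h$. Dividing by this $j$ and using \eqref{dyadic}, we get
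\[
r\preceq\frac{LV^k}h\preceq\kappa L^k,\qquad
\|r\alpha y^k\|\preceq\frac{V^k}{hX^k}\preceq\frac{\kappa L^{k-1}}{X^k}.
\]

Now apply Lemma \ref{gap} with $B=\kappa Y$ and these bounds as $R$ and
$\Delta$. Then $M\preceq\kappa L^{2k}Y^{k-1}$, and so
\[
\kappa Y\preceq\frac{\kappa^2L^{3k-1}Y^{k-1}}{X^k}
+\frac{\kappa L^{2k}Y^{k-1}}q+\frac{\kappa qL^{k-1}}{X^k}.
\]
On dividing by $\kappa Y$ and using \eqref{three}, we reach the contradiction
$1\preceq N^{-\e}$.
\end{proof}

\section{Type II sums}\label{sec4}

For $k=2$ we need a classical bound, whose proof we recall.

\begin{lem}\label{pell}
Let $\ell_1,\ell_2\le L$ and $Y\le N^{1/3}$, and let $t$ be a non-zero
integer. The equation $\ell_1y_1^2-\ell_2y_2^2=t$ has $\preceq1$ solutions
with $y_1,y_2\sim Y$.
\end{lem}

\begin{proof}
We may suppose that $|t|\le N$. Put $D=\ell_1\ell_2$ and
$\xi=\ell_1y_1+y_2\sqrt D$. Then $1\le\xi\le N$ and
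$\xi\cdot(\ell_1y_1-y_2\sqrt D)=\ell_1t$, so $\xi$ determines the solution.
If $D$ is a square, $\xi$ is a divisor of $\ell_1t$. If not, $\xi$ generates
one of the at most $\tau(\ell_1|t|)$ ideals of norm $\ell_1|t|$ in the ring of
integers of $\mathbb Q(\sqrt D)$. The fundamental unit is at least
$(1+\sqrt5)/2$, so each ideal has $O(\log N)$ generators in $[1,N]$.
\end{proof}

\begin{lem}\label{type2}
If $N^\rho\le Y\le N^\lambda$ and $|a_x|,|b_y|\le1$, then
\[
T=\sum_{\ell\le L}\Big|\sum_{y\sim Y}\sum_{x\le N/y}a_xb_y\,e(\ell f(xy))\Big|
\le N^{1-\eta}.
\]
\end{lem}

\begin{proof}
Put $X=N/Y$, so that $X^{1/J}\ge N^{2\rho}$ by \eqref{par}. Replace the
absolute values by unimodular coefficients, and apply Cauchy's inequality to
the sum over $x$. This gives
\[
T^2\le X\sum_{\ell_1,\ell_2\le L}\ \sum_{y_1,y_2\sim Y}|W|,\qquad
W=\sum_{x\le N/\max(y_1,y_2)}e\big(\ell_1f(xy_1)-\ell_2f(xy_2)\big).
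\]
The coefficient of $x^k$ in the phase is $t\alpha$, where
$t=\ell_1y_1^k-\ell_2y_2^k$.

Suppose that $T>N^{1-\eta}$, so that $\sum|W|>XY^2N^{-2\eta}$. By the divisor
bound, $t=0$ for only $\preceq LY\le Y^2N^{-\e}$ quadruples
$(\ell_1,\ell_2,y_1,y_2)$. We may discard these, and also those with
$|W|<XN^{-2\eta}/(4L^2)$. A dyadic division then gives $V$, with
$1\le V\preceq L^2$, and $\succeq VY^2$ quadruples with $t\ne0$ and
$|W|\ge X/V$.

Write $E=(VY)^k/q$, and recall that $q^2=N^k$. For each of these quadruples,
\eqref{inv} gives a positive multiple $m=s|t|$ of $t$ with
\[
m\preceq V^kLY^k=qLE,\qquad \|m\alpha\|\preceq(V/X)^k=E/q.
\]
By Lemma \ref{bohr}, the number of possible $m$ is $\preceq LE(1+E)$.

If $k\ge3$, then $L\le N^{1/10}$ and $Y\le N^{1/5}$, whence
\[
LE\preceq L(L^2Y)^kN^{-k/2}\le N^{(1-k)/10}.
\]
So there is no such $m$, a contradiction.

If $k=2$, then each $m$ comes from $\preceq L^2$ quadruples, by the divisor
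bound and Lemma \ref{pell}. Thus $VY^2\preceq L^3E(1+E)$, where
$E=V^2Y^2/N$. It follows that
\[
1\preceq\frac{L^3V}N+\frac{L^3V^3Y^2}{N^2}
\preceq\frac{L^5}N+\frac{L^9Y^2}{N^2}\ll N^{-\e},
\]
since $5\rho<1$ and $9\rho+2\lambda=2$. This is again a contradiction.
\end{proof}

\section{Application of the sieve}\label{sec5}

Let $z=N^\gamma$, let $P$ be the product of the primes less than $z$, and let
$\psi$ be the indicator function of the integers coprime to $P$. We write $*$
for Dirichlet convolution and $\one$ for the constant function $1$. Call an
arithmetic function $w$ \emph{negligible} if
\[
\sum_{\ell\le L}\Big|\sum_{n\le N}w(n)e(\ell f(n))\Big|\le N^{1-\eta+o(1)}
\qquad(N\to\infty).
\]

\begin{lem}\label{rough}
The function $\psi*\psi$ is negligible. So is $c*\psi$, whenever $|c|\le1$
and $c$ is supported on $[1,N^{1/2+\theta-\rho}]$.
\end{lem}

\begin{proof}
In this proof $a$ and $b$ denote functions bounded by a fixed power of
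$\tau$, hence by $N^{o(1)}$ on $[1,N]$. The following are negligible:
\begin{enumerate}
\item[(i)] $b*\one$, if $b$ is supported on $[1,N^{1/2+\theta}]$;
\item[(ii)] $b*a$, if $b$ is supported on $(N^\rho,N^\lambda]$;
\item[(iii)] $b*\tau$, if $b$ is supported on $[1,N^{2\rho}]$.
\end{enumerate}
Here (i) and (ii) follow from Lemmas \ref{type1} and \ref{type2} by dyadic
division. In (iii) we may assume, by (ii), that $b$ is supported on
$d\le N^\rho$. Summing over the larger of the two variables first, we have
\[
\Big|\sum_{m_1m_2\le N/d}e(\ell f(dm_1m_2))\Big|
\le4\sum_{m\le\sqrt{N/d}}S(\ell,dm).
\]
Since $dm\le N^{1/2+\rho/2}\le N^{1/2+\theta}$, Lemma \ref{type1} gives (iii).

Now $\psi=(\mu_1+\mu_2)*\one$, where $\mu_1$ and $\mu_2$ are the restrictions
of the M\"obius function $\mu$ to the divisors $d$ of $P$ with $d\le N^\rho$
and $d>N^\rho$ respectively. We claim that $\mu_2*a$ is always negligible.

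Let $p^-(n)$ and $p^+(n)$ be the least and greatest prime factors of $n$, with
$p^+(1)=1$. Given $d\mid P$ with $d>N^\rho$, multiply its prime factors in
decreasing order until the product first exceeds $N^\rho$. This shows that
such $d$ are exactly the products $yd'$, each occurring once, with $d'$
square-free, $p^+(d')<p^-(y)$, and $y$ in the set
\[
\mc D=\{y: y\mid P,\ \ y/p^-(y)\le N^\rho<y\}.
\]
If $y\in\mc D$ is prime, then $y<z$. Otherwise $p^-(y)\le y/p^-(y)\le N^\rho$,
and so $y\le N^{2\rho}$. Hence $\mc D\subset(N^\rho,N^\lambda]$.

To separate $y$ from $d'$, let $K(t)=\sum_{j\le N}e(jt)$. For integers
$u,v\in[1,N]$, the integral $\int_0^1K(t)e(t(u-v))\,dt$ is $1$ if $u<v$ and
$0$ otherwise. Therefore, on $[1,N]$,
\[
\mu_2*a=\int_0^1K(t)\,b_t*(a_t*a)\,dt,
\]
where $a_t(d')=\mu(d')e(tp^+(d'))$, and $b_t(y)=\mu(y)e(-tp^-(y))$ on $\mc D$
and is zero elsewhere. As $\int_0^1|K|\ll\log N$ and (ii) is uniform in $t$,
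the claim follows.

Finally,
\begin{align*}
c*\psi&=(c*\mu_1)*\one+\mu_2*(c*\one),\\
\psi*\psi&=(\mu_1*\mu_1)*\tau+\mu_2*\big((2\mu_1+\mu_2)*\tau\big).
\end{align*}
The first terms on the right are covered by (i) and (iii), and the second
terms by the claim.
\end{proof}

Let $\Phi(x)=\sum_{n\le x}\psi(n)$. Buchstab's formula
\cite[Theorem 7.11]{mv} states that
\begin{equation}\label{buch}
\Phi(x)=(\omega(u)+o(1))\frac x{\log z},\qquad u=\frac{\log x}{\log z},
\end{equation}
uniformly for $2\le u\le6$. Here $\omega$ is continuous,
$u\omega(u)=1+\log(u-1)$ on $[2,3]$, and $(u\omega(u))'=\omega(u-1)$ for
$u>3$. Sharper forms of the next lemma are well known.

\begin{lem}\label{omega}
For $u\ge5/2$ we have $0.559\le\omega(u)\le0.568$.
\end{lem}

\begin{proof}
For any constant $c$, the function $F(u)=u(\omega(u)-c)$ satisfies
\begin{equation}\label{delay}
F(u)=F(3)+\int_2^{u-1}\frac{F(t)}t\,dt\qquad(u\ge3).
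\end{equation}
Take $c=0.568$, so that $c+\log c>0$. From $\log(c(u-1))\le c(u-1)-1$ we get
$F\le0$ on $[2,3]$. By \eqref{delay} and induction on $\lfloor u\rfloor$, this
persists for all $u\ge3$.

Now take $c=0.559$. On $[2,3]$ the function $F$ is concave, with
$F(2)=-0.118$, $F(5/2)>0$ and $F(3)>0.016$. Hence $F\ge0$ on $[5/2,3]$, and
$F(t)\ge-0.236(5/2-t)$ on $[2,5/2]$. The latter interval thus contributes at
least $-0.236/16>-0.015$ to the integral in \eqref{delay}. The same induction
gives $F(u)>0$ for $u\ge3$.
\end{proof}

\begin{lem}\label{weight}
There is a negligible real function $w$, bounded on $[1,N]$, such that
$w(p)\le1$ for primes $p\le N$, $w(n)\le0$ for every composite $n\le N$ that
is not a square, and
\[
\sum_{n\le N}w(n)\gg\frac N{\log N}.
\]
\end{lem}

\begin{proof}
For $j=1,2$, let $\chi_j$ be the indicator function of the integers
$m\le\sqrt N$ that are products of $j$ distinct primes $\ge z$. Define
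\[
w=\begin{cases}
2\psi-\frac12\,\psi*\psi&(k\le3),\\[1mm]
\psi-\chi_1*\psi+\frac25\,\chi_2*\psi&(k\ge4).
\end{cases}
\]
This is negligible by Lemma \ref{rough}, since $\theta=\rho$ for $k\ge4$. It
vanishes unless $\psi(n)=1$. In that case $n\le N$ has at most five prime
factors, because $z^6>N$, and so $w$ is bounded.

Let $n\le N$ and $\psi(n)=1$. If $k\le3$, then $w(n)=2-\tau(n)/2$, which has
the required upper bounds. If $k\ge4$, let $r\le5$ be the number of distinct
primes $p\le\sqrt N$ dividing $n$. Then
\[
w(n)\le1-r+\frac25\binom r2=\frac{(r-1)(r-5)}5.
\]
The right side is $1$ for $r=0$, and is at most $0$ for $1\le r\le5$, which
covers all composite $n$.

To estimate the mean, put
\[
\Sigma_0=\Phi(N),\qquad \Sigma_j=\sum_m\chi_j(m)\Phi(N/m)\quad(j=1,2).
\]
For $k\ge4$ we have $\sum_{n\le N}w(n)=\Sigma_0-\Sigma_1+\frac25\Sigma_2$.
For $k\le3$, since $z^3>\sqrt N$ and $\sum_{p\ge z}p^{-2}\ll1/z$,
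\[
\frac12\sum_{n\le N}(\psi*\psi)(n)\le\sum_{m\le\sqrt N}\psi(m)\Phi(N/m)
=\Sigma_0+\Sigma_1+\Sigma_2+O(N/z),
\]
and hence $\sum_{n\le N}w(n)\ge\Sigma_0-\Sigma_1-\Sigma_2-O(N/z)$.

If $m\le\sqrt N$, then $5/2\le\log(N/m)/\log z\le11/2$. By \eqref{buch} and
Lemma \ref{omega},
\[
0.559+o(1)\le\frac{m\log z}N\,\Phi(N/m)\le0.568+o(1).
\]
Mertens' theorem gives
\[
\sum_m\frac{\chi_1(m)}m\to\log\frac1{2\gamma},\qquad
\sum_m\frac{\chi_2(m)}m\to I=
\iint_{\substack{\gamma\le u\le v\\ u+v\le1/2}}\frac{du\,dv}{uv}.
\]
The region of integration is a triangle of area $(1/4-\gamma)^2$, on which
$\gamma^2\le uv\le1/16$. So $I\le1/16$ when $\gamma=1/5$, and $I\ge9/121$ when
$\gamma=2/11$. Therefore $N^{-1}\log z\sum_{n\le N}w(n)$ is, up to $o(1)$, at
least
\begin{align*}
0.559-0.568\Big(\log\frac52+\frac1{16}\Big)&>0.003&&(k\le3),\\
0.559\Big(1+\frac25\cdot\frac9{121}\Big)-0.568\log\frac{11}4&>0.001&&(k\ge4).
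\end{align*}
Here we used $\log(5/2)<0.9163$ and $\log(11/4)<1.01161$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix a smooth function $\phi_0$ with values in $[0,1]$, support in $(-1,1)$
and integral $1$. Let $\phi(t)=\sum_{j\in\mathbb Z}\phi_0((t+j)/\delta)$. Then
$0\le\phi\le1$, and $\phi(t)=0$ unless $\|t\|<\delta$. The Fourier
coefficients $\delta\widehat\phi_0(\delta\ell)$ of $\phi$ are at most $\delta$
in modulus, with equality at $\ell=0$. Since $\delta L=N^\e$ and
$\widehat\phi_0$ decays rapidly, those with $|\ell|>L$ have total modulus
$O(N^{-1})$. With $w$ as in Lemma \ref{weight}, it follows that
\[
\sum_{n\le N}w(n)\phi(f(n))=\delta\sum_{n\le N}w(n)+O(\delta N^{1-\eta/2})
\gg\frac{\delta N}{\log N}.
\]
The left side is at most $\#\{p\le N:\|f(p)\|<\delta\}+O(\sqrt N)$, the error
term accounting for the squares. As $\delta>N^{-1/6}$, this proves
\eqref{goal}, and with it the theorem.
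\end{proof}

\end{document}
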